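# A characterization of the induced priors on quantum states through parameter independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pure quantum states carry a canonical probability measure. Mixed states do not, and how to justify a prior for them is a long-standing question. We approach it through parameter independence. A random density matrix is called neutral for a subsystem if its marginal on that subsystem is independent of the conditional state of the rest. For any family $\mathcal P$ of orderings of the parties, we define a class of priors, called $\mathcal P$-induced, which are neutral for all initial segments of these orderings.

Our main result is the converse: a prior which has this property and satisfies no polynomial identity is $\mathcal P$-induced. In particular, with three or more parties, an ordering and its reverse force the prior to be an induced measure. Neither a density nor any unitary symmetry is assumed. The analogous statement fails for two quantum parties and for any number of classical variables. We also characterize the standard random quantum channels, and show that there is no non-degenerate quantum analogue of the Dirichlet process.

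## 1. Introduction

Bayesian inference for a quantum system starts from a prior on its density matrix $\rho$, a positive semidefinite $d\times d$ matrix of trace one. Let $V=\{1,\dots,n\}$ index the parties of the system, party $v$ having dimension $d_v\ge2$, so that $d=\prod_v d_v$.

For pure states, unitary invariance determines the prior. For mixed states it leaves the law of the spectrum free, and Wootters (1990) observed that there seems to be no natural measure. The difficulty is discussed by Życzkowski and Sommers (2001) and Srednicki (2005), and Blume-Kohout (2010) lists the choice of a prior as an open question. A widely used choice is the family of *induced measures*, with densities proportional to

$$(\det\rho)^{s-d},\qquad s>d-1. \tag{1.1}$$

The case $s=d$ is the Hilbert–Schmidt measure. These measures are justified by constructions, from a random purification or from a metric. Other constructions give other answers, such as the Bures measure (Hall, 1998).

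For classical variables, the prior can be derived from independence assumptions. Geiger and Heckerman (1997) showed that global and local parameter independence in two orderings characterize the Dirichlet distribution among laws with a positive density. Bobecka and Wesołowski (2009) and Massam and Wesołowski (2016) removed the density assumption by working with moments. The latter paper also treats restricted families of orderings. Local independence is indispensable in these results (Rusakov and Geiger, 2001).

For covariance matrices of size at least three, global independence alone characterizes the Wishart distribution, given a density (Geiger and Heckerman, 2002). The related Wishart characterizations by a sum and a quotient assume either invariance of the quotient (Olkin and Rubin, 1962; Casalis and Letac, 1996) or densities (Bobecka and Wesołowski, 2002).

In this paper we impose global independence on a quantum state. For $S\subset V$, let $\rho_S$ be the marginal of $\rho$ on $S$. The conditional state of Leifer and Spekkens (2013) is

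$$\rho_{|S}=\rho_S^{-1/2}\,\rho\,\rho_S^{-1/2}. \tag{1.2}$$

It encodes a quantum channel from $S$ to the other parties. We require $\rho_S$ and $\rho_{|S}$ to be independent: learning the state of $S$ should tell us nothing about this channel. For diagonal $\rho$, this is the strong hyper Markov property of Dawid and Lauritzen (1993).

The induced measures have this property. Related distributional properties of these measures appear in Lovas and Andai (2017), Kirby et al. (2026) and arXiv:2612.36218, but we know of no converse. We prove that, for $n\ge3$, the property singles out (1.1) among all priors that satisfy no polynomial identity (Theorem 6.2). This follows from a classification for an arbitrary family of orderings (Theorem 6.1). From Massam and Wesołowski (2016) we take the formulation with a restricted family of orderings and the use of moments in place of a density.

The rigidity comes from non-commutativity. Conditioning in two steps differs from conditioning in one step by a unitary matrix, and this forces a symmetry that was not assumed. Moreover, the linear groups of two overlapping subsystems generate the linear group of their union.

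The question of Wootters is informal, and the axiom by which we make it precise is our choice. It determines the prior up to the single number $s$. We do not classify priors on two parties, nor priors that satisfy a polynomial identity.

Section 2 sets up the notation, and Section 3 defines the $\mathcal P$-induced distributions. Section 4 contains two consequences of independence obtained from moments. Section 5 shows that the $\mathcal P$-induced priors have the required independences. Section 6 states the characterizations and discusses special cases, and Section 7 concludes. The main proof is in the Appendix, Section 8.

## 2. Preliminaries

### 2.1. Marginals and conditional states

For $S\subset V$, put $H_S=\bigotimes_{v\in S}\mathbb C^{d_v}$ and $d_S=\dim H_S$, with $H_\emptyset=\mathbb C$. Let $M_S$ be the algebra of matrices on $H_S$. We write $\mathcal H_S$, $\mathcal H^0_S$, $\Omega_S$, $G_S$ and $U_S$ for its Hermitian, traceless Hermitian, positive definite, invertible and unitary elements. When a matrix in $M_S$ multiplies a matrix on a larger system, it is tensored with the identity. We write $g\cdot W=gWg^*$.

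The partial trace of $W$ over the parties outside $S$ is denoted $W_S$, so that $W_\emptyset=\operatorname{tr}W$. If $S\subset T$ and $W_S\in\Omega_S$, we set

$$W_{T|S}=W_S^{-1/2}\cdot W_T,\qquad W_{|S}=W_{V|S}.$$

For $W\ge0$, the matrix $W_{|S}$ lies in the compact convex set $\mathcal J_S=\{J\ge0:\ J_S=1\}$.

### 2.2. Kernels

Let $\kappa$ be a $U_S$-invariant probability on $\mathcal J_S$. A measure $\lambda$ *has kernel $\kappa$ over $S$* if it is the image of $\mu\otimes\kappa$ under $(x,J)\mapsto x^{1/2}\cdot J$, for some nonzero Radon measure $\mu$ on $\Omega_S$. Then $\mu$ is the $S$-marginal of $\lambda$. Put

$$\Lambda_SF(x)=\int F(x^{1/2}\cdot J)\,\kappa(dJ).$$

By invariance of $\kappa$, we may replace $x^{1/2}$ here by any $g\in G_S$ with $gg^*=x$. Writing $(F\circ g)(W)=F(g\cdot W)$, we get

$$\Lambda_S(F\circ g)=(\Lambda_SF)\circ g,\qquad g\in G_S. \tag{2.1}$$

Hence the action of $G_S$ preserves the property of having kernel $\kappa$ over $S$.

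**Lemma 2.1.** *Let $B\subset S$, and suppose that some measure has kernel $\kappa$ over $S$ and kernel $\kappa'$ over $B$. Then every measure with kernel $\kappa'$ over $B$ has kernel $\kappa$ over $S$.*

*Proof.* Disintegrate the given measure with respect to $z=W_B$. The conditional laws are $z^{1/2}\cdot\kappa'$. Since $z$ is a function of $W_S$, almost all of them have kernel $\kappa$ over $S$. Acting by $G_B\subset G_S$, we see that all of them do, and so do their mixtures. ∎

A measure is *relatively invariant* under a group if each group element multiplies it by a constant. Since $G_S$ is transitive on $\Omega_S$, the relatively invariant Radon measures on $\Omega_S$ are the multiples of $(\det x)^\alpha dx$, $\alpha\in\mathbb R$. By (2.1), a measure with a kernel over $S$ is relatively invariant under $G_S$ if and only if its $S$-marginal is.

### 2.3. The induced measures

Let $m_s(dW)=(\det W)^{s-d}\,dW$ on $\Omega_V$. Then $m_s(g\cdot E)=|\det g|^{2s}m_s(E)$ for $g\in G_V$. This measure is finite near a matrix of rank $d-1$ if and only if $s>d-1$. In that case (Faraut and Korányi, 1994, Ch. VII),

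$$\int e^{-\operatorname{tr}(tW)}\,m_s(dW)=C_s(\det t)^{-s},\qquad t\in\Omega_V. \tag{2.2}$$

For $s>d-1$, let $\mathrm{Ind}_s(V|S)$ be the probability on $\mathcal J_S$ with density proportional to $(\det J)^{s-d}$. For $S=\emptyset$ this is (1.1), and we write $\mathrm{Ind}_s(V)$. For $S\neq\emptyset$ it is the law of the random channels of Bruzda et al. (2009); see also Kukulski et al. (2021).

Each $g\in G_S$ maps the fibres of $W\mapsto W_S$ linearly onto one another and multiplies determinants by a constant. Therefore $m_s$ has kernel $\mathrm{Ind}_s(V|S)$ over $S$. By relative invariance, its $S$-marginal is a multiple of the measure $m_{sd/d_S}$ on $\Omega_S$. In particular,

$$\rho\sim\mathrm{Ind}_s(V)\quad\Longrightarrow\quad\rho_S\sim\mathrm{Ind}_{sd/d_S}(S). \tag{2.3}$$

## 3. Neutral states and $\mathcal P$-induced distributions

**Definition 3.1.** A random state $\rho$ is *neutral for $S$* if $\rho_S$ is almost surely invertible and is independent of $\rho_{|S}$. It is *covariantly neutral for $S$* if, in addition, the law of $\rho_{|S}$ is $U_S$-invariant. Equivalently, the law of $\rho$ has a kernel over $S$.

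Let $\mathcal P$ be a nonempty family of orderings of $V$. We call $\rho$ *$\mathcal P$-neutral* if it is neutral for every proper nonempty initial segment of every ordering in $\mathcal P$. Let

$$\emptyset=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_m=V$$

be the initial segments common to all orderings in $\mathcal P$, and put $K_j=\rho_{S_j|S_{j-1}}$.

**Definition 3.2.** The state $\rho$ has a *$\mathcal P$-induced distribution* if $\rho_{S_{m-1}}$ is almost surely invertible, $K_1,\dots,K_m$ are independent, and the following conditions hold.

- (a) If $|S_j\setminus S_{j-1}|\ge2$ and $|S_j|\ge3$, then $K_j\sim\mathrm{Ind}_{s_j}(S_j|S_{j-1})$ for some $s_j>d_{S_j}-1$.
- (b) If $|S_{j-1}|\ge2$, then the law of $K_j$ is $U_{S_{j-1}}$-invariant.
- (c) If $|S_1|=2$, then $K_1$ is neutral for each of its two parties.

**Example 3.1.** Let $n=3$. For $\mathcal P=\{(1,2,3),(3,2,1)\}$ we have $m=1$, and the $\mathcal P$-induced distributions are the measures (1.1). For $\mathcal P=\{(1,2,3),(1,3,2)\}$ we have $S_1=\{1\}$. The invertible state $\rho_{\{1\}}$ then has an arbitrary law, and the channel $\rho_{|\{1\}}$ is independent of it, with law $\mathrm{Ind}_s(V|\{1\})$.

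**Definition 3.3.** A random state $\rho$ is *non-degenerate* if no nonzero polynomial on the hyperplane $\{W\in\mathcal H_V:\operatorname{tr}W=1\}$ vanishes at $\rho$ almost surely.

This is much weaker than the existence of a density. It holds for many singular laws, and even for some purely atomic ones. Non-degeneracy, neutrality for $S$ and covariant neutrality for $S$ all pass from $\rho$ to $\rho_T$ when $S\subset T$.

We will use the following principle.

**(N)** *Let $\rho$ be non-degenerate. Let $f$ be a real-analytic semialgebraic function on a connected open subset of the hyperplane, containing $\rho$ almost surely. If $f(\rho)=0$ almost surely, then $f\equiv0$.*

Indeed, otherwise the zero set of $f$ is semialgebraic with empty interior. It then lies in a proper algebraic set (Bochnak, Coste and Roy, 1998, Section 2.8). Principle (N) applies to expressions involving square roots of positive definite matrices. In particular, no nonzero polynomial on the affine space $\{J\in\mathcal H_V:J_S=1\}$ vanishes almost surely at $\rho_{|S}$.

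## 4. Moments

### 4.1. Nested subsystems

Let $\emptyset\ne R\subsetneq T\subsetneq V$, with $\rho_T$ invertible. Put $z=\rho_R$, $k=\rho_{T|R}$ and $J=\rho_{|T}$. Then

$$\rho_{|R}=k^{1/2}\cdot\big(u(z,k)\cdot J\big),\qquad u(z,k)=k^{-1/2}z^{-1/2}\big(z^{1/2}kz^{1/2}\big)^{1/2}. \tag{4.1}$$

The matrix $u(z,k)$ is in $U_T$. It is the analogue of the Wigner rotation produced by composing two Lorentz boosts. It equals $1$ when $z$ is scalar, and it does not change when $z$ or $k$ is multiplied by a positive number.

**Lemma 4.1.** *If $\rho$ is non-degenerate and neutral for $R$ and for $T$, then it is covariantly neutral for $T$.*

*Proof.* Let $\kappa$ be the law of $J$. For a polynomial $f$, consider the moment

$$\Phi(z,k)=\int f\big(u(z,k)\cdot J\big)\,\kappa(dJ).$$

Since $J$ is independent of $(z,k)$, we have $\Phi(z,k)=\mathbb E[f(u\cdot J)\mid z,k]$. By (4.1), the pair $(k,u\cdot J)$ is a function of $\rho_{|R}$, so it is independent of $z$. Thus $z$ and $k$ are independent, and $\Phi(z,k)$ is almost surely a function of $k$ alone.

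By Fubini's theorem there is a $z_0$ with $\Phi(z,k)=\Phi(z_0,k)$ almost surely. By (N), applied to $\rho_T$, this identity holds for all invertible states $z$ and all $k\in\Omega_T$ with $k_R=1$. Comparing with scalar $z$ gives $\Phi(z,k)=\int f\,d\kappa$. Since $\kappa$ has compact support, every $u(z,k)$ belongs to the closed subgroup of $U_T$ that preserves $\kappa$.

Take $z=e^{2\varepsilon h}$ and $k=1+2\varepsilon h'\otimes w$, with $h,h'\in\mathcal H_R$ and $w\in\mathcal H^0_{T\setminus R}$. Put $g=z^{1/2}k^{1/2}$. Then $u=g^{-1}(gg^*)^{1/2}$ and $g-g^*=\varepsilon^2[h,h']\otimes w+O(\varepsilon^3)$. Hence

$$u=1-\tfrac12\varepsilon^2[h,h']\otimes w+O(\varepsilon^3).$$

The Lie algebra of the subgroup therefore contains $i\mathcal H^0_R\otimes\mathcal H^0_{T\setminus R}$. The brackets

$$[h\otimes w,h'\otimes w]=[h,h']\otimes w^2,\qquad [h\otimes w,h\otimes w']=h^2\otimes[w,w']$$

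show that it also contains $i\mathcal H^0_R\otimes1$ and $1\otimes i\mathcal H^0_{T\setminus R}$. So it contains $i\mathcal H_T^0$. Scalars act trivially, and the lemma follows. ∎

### 4.2. Intersections of subsystems

Suppose that $\rho$ is covariantly neutral for $S$, and let $J=\rho_{|S}$. The matrix $\mathbb E\,J^{\otimes r}$ commutes with $u^{\otimes r}$ for all $u\in U_S$, hence with $g^{\otimes r}$ for all $g\in M_S$. This gives the moment formula

$$\mathbb E\big[\rho^{\otimes r}\mid\rho_S\big]=\rho_S^{\otimes r}\;\mathbb E\,J^{\otimes r}. \tag{4.2}$$

So $\Lambda_S$ maps homogeneous polynomials of degree $r$ in $W$ to homogeneous polynomials of degree $r$ in $W_S$.

**Lemma 4.2.** *If $\rho$ is non-degenerate and covariantly neutral for $P$ and for $Q$, then it is covariantly neutral for $B=P\cap Q$.*

*Proof.* Consider the finite-dimensional space of real homogeneous polynomials of degree $r$ on $\mathcal H_V$. By non-degeneracy, $\mathbb E[F_1(\rho)F_2(\rho)]$ is an inner product on it. By (4.2), $\Lambda_P$ and $\Lambda_Q$ are the orthogonal projections onto the polynomials in $W_P$ and in $W_Q$. Hence $(\Lambda_P\Lambda_Q)^N$ converges to the projection $\Lambda$ onto the intersection of these two subspaces, which consists of the polynomials in $W_B$.

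Both projections preserve $\mathbb E[F(\rho)\mid\rho_B]$, and both satisfy (2.1) for $g\in G_B$. Therefore $\mathbb E[F(\rho)\mid\rho_B]=\Lambda F(\rho_B)$, and $\Lambda$ satisfies (2.1) for $g\in G_B$.

Let $\nu^z$ be the conditional law of $\rho$ given $\rho_B=z$. For almost every $z$, all $F$, and all $g\in G_B$ with $g\cdot z=1$, we obtain

$$\int F(g\cdot W)\,\nu^z(dW)=\Lambda(F\circ g)(z)=\Lambda F(1).$$

The compactly supported measures $g\cdot\nu^z$ thus have the same moments, so they coincide. Taking $g=z^{-1/2}$ gives independence. Taking $g=uz^{-1/2}$ with $u\in U_B$ gives invariance. ∎

## 5. The $\mathcal P$-induced distribution as a prior

**Theorem 5.1.** *A state with a $\mathcal P$-induced distribution is $\mathcal P$-neutral.*

*Proof.* Let $R$ be a proper nonempty initial segment, and choose $j$ with $S_{j-1}\subset R\subsetneq S_j$. We first check that $\rho_{S_j}$ is neutral for $R$. If $R=S_{j-1}$, this follows from the independence of $K_1,\dots,K_j$. Otherwise $|S_j\setminus S_{j-1}|\ge2$. If $|S_j|=2$, we use (c). If $|S_j|\ge3$, we use (a) and Lemma 2.1, with $m_{s_j}$ as the given measure.

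Suppose now that $\rho_T$ is neutral for $R$, where $T=S_i$ and $j\le i<m$. Then $|T|\ge2$. By (b), the matrix $J=K_{i+1}$ has a $U_T$-invariant law, and it is independent of $\rho_T$. So $u(z,k)\cdot J$ is independent of $\rho_T$, and by (4.1) $\rho_{S_{i+1}}$ is neutral for $R$. Induction on $i$ completes the proof. ∎

In particular, we may take independent $K_j\sim\mathrm{Ind}_{s_j}(S_j|S_{j-1})$ for all $j$, with $m$ free hyperparameters. By (2.3), the resulting prior is an induced measure only if $s_jd_{S_j}$ does not depend on $j$. Each proper nonempty common segment thus provides at least one additional hyperparameter.

## 6. Characterizations by parameter independence

### 6.1. The $\mathcal P$-induced and the induced distributions

**Theorem 6.1.** *Let $\mathcal P$ be any nonempty family of orderings of $V$. A non-degenerate random state is $\mathcal P$-neutral if and only if it has a $\mathcal P$-induced distribution.*

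One direction is Theorem 5.1. We prove the other in Section 8.1. The case $m=1$ gives the following result.

**Theorem 6.2.** *Let $n\ge3$, and suppose that the orderings in $\mathcal P$ have no common proper nonempty initial segment. For instance, $\mathcal P$ may consist of an ordering and its reverse. For a non-degenerate random state $\rho$, the following are equivalent:*

1. *$\rho$ is $\mathcal P$-neutral;*
2. *$\rho$ is neutral for every subsystem;*
3. *$\rho\sim\mathrm{Ind}_s(V)$ for some $s>d-1$.*

Here (1) implies (3) by Theorem 6.1, and (3) implies (2) by Theorem 5.1 applied to the family of all orderings. Section 5 shows that the condition on $\mathcal P$ is necessary.

Grouping the parties into three nonempty sets $A,B,C$, we see that four independences suffice for any $n\ge 3$: those for $A$, $A\cup B$, $B\cup C$ and $C$. The Hilbert–Schmidt measure is the only solution whose density is bounded above and bounded away from zero. The Bures measure is not a solution.

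### 6.2. Special cases

**6.2.1. Random channels.** The second family in Example 3.1 gives a characterization of the random channels of Bruzda et al. (2009).

**Corollary 6.3.** *A non-degenerate state on three parties is neutral for $\{1\}$, $\{1,2\}$ and $\{1,3\}$ if and only if $\rho_{\{1\}}$ is almost surely invertible and the channel $\rho_{|\{1\}}$ is independent of it, with law $\mathrm{Ind}_s(V|\{1\})$ for some $s>d-1$.*

**6.2.2. Infinitely many parties.** For infinitely many classical variables, the Dirichlet process of Ferguson (1973) has finite marginals that are neutral for every subsystem. It has no non-degenerate quantum counterpart.

**Corollary 6.4.** *Let $\rho^{(n)}$, $n\ge1$, be random states of the first $n$ parties of an infinite chain, each distributed as the marginal of the next. They cannot all be non-degenerate and neutral for every subsystem.*

*Proof.* Otherwise $\rho^{(n)}$ has an induced law for $n\ge3$, with parameter $s_n>D_n-1$, where $D_n=d_1\cdots d_n$. By (2.3), $s_nD_n$ is constant. This contradicts $s_nD_n>D_n(D_n-1)\to\infty$. ∎

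**6.2.3. Two parties and classical variables.** Let $n=2$, and let $h(W)$ equal $2$ if $W$ is a multiple of a separable state and $1$ otherwise. This function is invariant under $G_{\{1\}}$ and $G_{\{2\}}$, so $h(\rho)=h(\rho_{|\{1\}})=h(\rho_{|\{2\}})$. This is the invariance used by Lovas and Andai (2017). Reweighting $\mathrm{Ind}_s(V)$ by $h$ therefore preserves both independences, and Theorem 6.2 fails for $n=2$.

Similarly, for any number of classical binary variables, a Dirichlet density may be reweighted by a bounded positive function of the highest-order odds ratio (see Rusakov and Geiger, 2001). Theorem 6.2 shows that this freedom disappears for three or more quantum parties.

**6.2.4. Degenerate priors.** Some assumption like Definition 3.3 is needed. Tensor products of independent invertible states are neutral for every subsystem. So are diagonal states with a Dirichlet diagonal.

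## 7. Conclusion

On three or more parties, independence of marginal and conditional states reduces the choice of a non-degenerate prior to the choice of one number. Unitary invariance and the law of the spectrum both follow from it.

The result also limits what such a prior can express. Under (1.1), the expected purity is $\mathbb E\operatorname{tr}\rho^2=(d+s)/(ds+1)$ (Życzkowski and Sommers, 2001). This is smaller than $(2d-1)/(d^2-d+1)$. A non-degenerate prior that favours nearly pure states must therefore give up some of the independences, and Theorem 6.1 describes the freedom gained by keeping only some orderings.

## 8. Appendix

Suppose that $\rho$ is covariantly neutral for $B$. For $\theta\in\mathbb R$, let $\nu^B_\theta$ be the measure whose kernel over $B$ is the law of $\rho_{|B}$ and whose $B$-marginal is $(\det z)^{\theta-d_B}dz$. This measure is finite on compact subsets of $\{W\ge0:\ W_B\in\Omega_B\}$, and

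$$\nu^B_\theta(g\cdot E)=|{\det}_B\,g|^{2\theta}\,\nu^B_\theta(E),\qquad g\in G_B, \tag{8.1}$$

where $\det_B$ is the determinant on $H_B$. If $\rho$ is also covariantly neutral for $S\supset B$, then by Lemma 2.1 $\nu^B_\theta$ has the same kernel over $S$ as the law of $\rho$.

The main tool is the following result, proved in Section 8.2.

**Proposition 8.1.** *Let $\rho$ be non-degenerate and covariantly neutral for $P$ and $Q$, neither of which contains the other. Then, for some $\theta$, the measure $\nu_\theta^{P\cap Q}$ is relatively invariant under $G_P$ and under $G_Q$.*

The measure in the statement is defined thanks to Lemma 4.2.

### 8.1. Proof of Theorem 6.1

Let $\rho$ be non-degenerate and $\mathcal P$-neutral. Each $K_j$ is independent of $\rho_{S_{j-1}}$, which determines $K_1,\dots,K_{j-1}$. So the $K_j$ are independent. By Lemma 4.1, $\rho$ is covariantly neutral for every proper initial segment with at least two elements, which gives (b). If $|S_1|=2$, both elements of $S_1$ come first in some ordering, which gives (c).

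It remains to prove (a). Passing to $\rho_{S_j}$, we may assume that $S_j=V$, so that $n\ge3$ and $|V\setminus S_{j-1}|\ge2$. Call $T\subsetneq V$ a *base* if the law of $\rho$ has kernel $\mathrm{Ind}_s(V|T)$ over $T$ for some $s>d-1$. We must show that $S_{j-1}$ is a base.

**Step 1: some base contains $S_{j-1}$.** No initial segment of size $n-1$ is common to all orderings. So there are two different ones, $P$ and $Q$, and $\rho$ is covariantly neutral for both. Put $B=P\cap Q$, $A=P\setminus Q$ and $C=Q\setminus P$. Then $B$ is nonempty and contains $S_{j-1}$.

The groups $G_P$ and $G_Q$ generate $G_V$. Indeed, the brackets

$$[\alpha\otimes\beta\otimes1,\ 1\otimes\beta'\otimes\gamma]=\alpha\otimes[\beta,\beta']\otimes\gamma$$

span $M_A\otimes\mathfrak{sl}(H_B)\otimes M_C$. For traceless $\beta$ with $\operatorname{tr}\beta^2\ne0$, the brackets

$$[\alpha\otimes\beta\otimes1,\ \alpha'\otimes\beta\otimes\gamma]=[\alpha,\alpha']\otimes\beta^2\otimes\gamma$$

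then give $\mathfrak{sl}(H_A)\otimes1\otimes M_C$. Together with $M_C\subset M_Q$, these spaces span $M_V$.

By Proposition 8.1, some $\nu=\nu^B_\theta$ is therefore relatively invariant under $G_V$. Its multiplier is trivial on the perfect group $SL(H_V)$, and on scalars it is given by (8.1). So the multiplier is $|\det g|^{2s}$, with $s=\theta d_B/d$.

By non-degeneracy, $\nu(\Omega_V)>0$. Hence the restriction of $\nu$ to $\Omega_V$ is a positive multiple of $m_s$. A positive semidefinite matrix of rank $d-1$ has an invertible $B$-marginal, so $\nu$ is finite near it. This forces $s>d-1$.

It follows that $\theta>d_B-1$, so $L(t)=\int e^{-\operatorname{tr}(tW)}d\nu$ is finite for $t\in\Omega_V$. Relative invariance gives $L(t)=L(1)(\det t)^{-s}$. By (2.2), $\nu$ is a multiple of $m_s$, and $B$ is a base.

**Step 2: a base $T\supsetneq S_{j-1}$ can be made smaller.** Such a $T$ is not a common initial segment. So some ordering in $\mathcal P$ has an initial segment $R\ne T$ with $|R|=|T|$, and $R\supset S_{j-1}$.

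The state $\rho$ is covariantly neutral for $R$. For $|R|\ge2$, this is Lemma 4.1. For $|R|=1$, the set $R$ is disjoint from $T$. Then $\mathrm{Ind}_s(V|T)$ is $U_R$-invariant, and hence so are the laws of $\rho$ and of $\rho_{|R}$.

By Proposition 8.1, some $\nu=\nu_\theta^{T\cap R}$ is relatively invariant under $G_T$ and $G_R$. Its kernel over $T$ is that of $m_s$, and its $T$-marginal has a density proportional to a power of the determinant. Thus $\nu$ is a multiple of $(\det W_T)^\beta\,m_s(dW)$ for some $\beta\in\mathbb R$.

For $g\in G_{R\setminus T}$, relative invariance says that $\big(\det(g\cdot W)_T/\det W_T\big)^\beta$ does not depend on $W$. At $W=1\otimes y$ with $y\in\Omega_{V\setminus T}$, this quantity equals $\big(\operatorname{tr}(g\cdot y)/\operatorname{tr}y\big)^{\beta d_T}$. Choosing $g$ with $g^*g$ not scalar, we get $\beta=0$. Hence $T\cap R$ is a base, and $S_{j-1}\subset T\cap R\subsetneq T$.

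Repeating Step 2 shows that $S_{j-1}$ is a base. ∎

### 8.2. Proof of Proposition 8.1

Relative invariance under $G_P$ and $G_Q$ depends only on the marginals on $P$ and $Q$. We may therefore assume that $V=P\cup Q$. Put $A=P\setminus Q$, $B=P\cap Q$ and $C=Q\setminus P$; the set $B$ may be empty. Write

$$x=W_P,\qquad x'=W_Q,\qquad z=W_B,\qquad \nu_\theta=\nu^B_\theta.$$

For a matrix $\xi$, let $X_\xi$ be the vector field $W\mapsto\xi W+W\xi^*$. Gradients are taken with respect to the trace inner product.

We first show that the marginals of $\nu_0$ have smooth densities. We then derive a functional equation for these densities and solve it.

**Step 1: the $P$-marginal $\mu$ of $\nu_0$ has a smooth positive density $p$ on $\Omega_P$, and $\nabla\log p$ is rational.**

Let $f\in C_c^\infty(\Omega_P)$. By (8.1), $\nu_0$ is $G_B$-invariant, so

$$\int X_\xi f\,d\mu=0,\qquad \xi\in M_B. \tag{8.2}$$

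For anti-Hermitian $\varphi\in M_Q$, consider the flow $W\mapsto e^{\tau x'\varphi}\cdot W$. We have $e^{\tau x'\varphi}=x'^{1/2}e^{\tau\omega}x'^{-1/2}$, where $\omega=x'^{1/2}\varphi x'^{1/2}$ is anti-Hermitian. So the flow fixes $x'$ and conjugates $W_{|Q}$ by a unitary in $U_Q$ that depends only on $x'$. It therefore preserves $\nu_0$. Its generator is the polynomial vector field

$$Y_\varphi(W)=W_Q\varphi W-W\varphi W_Q.$$

For $h\in\mathcal H_P$, let $\ell_h(W)=\operatorname{tr}(hW)$. Invariance under the flow gives

$$\int Y_\varphi\big(f(x)\,Y_\varphi\ell_h\big)\,d\nu_0=0.$$

Differentiation under the integral is allowed, because the flow fixes $z$ and the integrands vanish when $z$ is outside a compact subset of $\Omega_B$.

Sum this identity over a basis of anti-Hermitian matrices $\varphi$, and integrate first with respect to the kernel over $P$. We obtain

$$\int\big[\Gamma_x(\nabla f(x),h)+b_x(h)f(x)\big]\,\mu(dx)=0, \tag{8.3}$$

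where

$$\Gamma_x(h',h)=\Lambda_P\Big(\sum_\varphi (Y_\varphi\ell_{h'})(Y_\varphi\ell_h)\Big)(x),\qquad b_x(h)=\Lambda_P\Big(\sum_\varphi Y_\varphi^2\ell_h\Big)(x).$$

By (4.2), these coefficients are polynomials in $x$.

We claim that the vector fields appearing in (8.2) and (8.3) span $\mathcal H_P$ at every $x\in\Omega_P$. Suppose that $h$ is orthogonal to all of them at $x$. Then $\Gamma_x(h,h)=0$, so each $Y_\varphi\ell_h$ vanishes almost surely at $x^{1/2}\cdot\rho_{|P}$. By (N), it vanishes on the whole affine space $\{W:W_P=x\}$. Now

$$Y_\varphi\ell_h(W)=\operatorname{tr}\Big(\varphi\big[(Wh)_QW_Q-W_Q(hW)_Q\big]\Big),$$

so the expression in square brackets vanishes on this affine space. Taking its quadratic part, we get

$$(vh)_Q\,v_Q=v_Q\,(hv)_Q\qquad\text{whenever } v\in\mathcal H_V,\ v_P=0.$$

Polarize this identity with $v_1=\alpha\otimes1\otimes\gamma$ and $v_2=1\otimes1\otimes\gamma'$, where $\alpha\in\mathcal H^0_A$ and $\gamma,\gamma'\in\mathcal H^0_C$. Since $(v_1)_Q=0$, the result is

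$$(\alpha h)_B\otimes[\gamma,\gamma']=0.$$

We can choose $[\gamma,\gamma']\ne0$. Hence $(\alpha h)_B=0$ for all $\alpha\in\mathcal H_A^0$, that is, $h=1\otimes h_0$ with $h_0\in\mathcal H_B$. Orthogonality to $X_{h_0}(x)$ now gives $\operatorname{tr}(h_0^2z)=0$. So $h=0$, and the claim is proved.

We thus have finitely many polynomial vector fields $Z_i$, spanning $\mathcal H_P$ at each point of $\Omega_P$, and polynomials $b_i$, such that

$$\int(Z_if+b_if)\,d\mu=0\qquad\text{for all } f\in C_c^\infty(\Omega_P).$$

A constant vector $v$ can be written as $v=\sum_ia_iZ_i$, where

$$a_i=\Big\langle Z_i,\Big(\sum_lZ_lZ_l^{\mathsf T}\Big)^{-1}v\Big\rangle$$

is rational and smooth on $\Omega_P$. Applying the $i$-th identity to $a_if$ and summing, we get $\partial_v\mu=\beta_v\mu$ in the sense of distributions, with $\beta_v$ rational and smooth.

It follows that $\Delta\mu$ is a smooth function times $\mu$. By elliptic regularity, $\mu$ has a smooth density $p$. Along each segment in the convex set $\Omega_P$, the function $p$ solves a homogeneous linear differential equation. Since $p\not\equiv0$, it is positive everywhere, and $\partial_v\log p=\beta_v$.

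The same conclusions hold for the $Q$-marginal. They also hold for the marginals of $\nu_\theta=(\det z)^\theta\nu_0$.

**Step 2: the functional equation.** Fix $\theta$, and let $p$ and $p'$ be the densities of the two marginals of $\nu_\theta$. For $\xi\in M_P$, put

$$c_\xi(x)=X_\xi\log p(x)+\operatorname{div}X_\xi,$$

where the divergence, taken on $\mathcal H_P$, is a constant. Define $c'_\eta(x')$ from $p'$ in the same way, for $\eta\in M_Q$.

Let $\mathcal U=\{W\in\mathcal H_V:\ x\in\Omega_P,\ x'\in\Omega_Q\}$. Differentiating (2.1) and integrating by parts on $\Omega_P$, we find

$$\int X_\xi F\,d\nu_\theta=-\int c_\xi F\,d\nu_\theta,\qquad F\in C_c^\infty(\mathcal U).$$

The same identity holds for $X_\eta$ and $c'_\eta$. Using both, we obtain

$$\int X_\xi X_\eta F\,d\nu_\theta=\int(c_\xi c'_\eta+X_\eta c_\xi)F\,d\nu_\theta.$$

Suppose that $\xi\in M_A$ or $\eta\in M_C$. Then $X_\xi$ and $X_\eta$ commute, and comparing the two orders gives

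$$X_\eta c_\xi=X_\xi c'_\eta \tag{8.4}$$

on $\operatorname{supp}\nu_\theta\cap\mathcal U$. Almost surely, this set contains $t\rho$ for all $t>0$. By non-degeneracy, no nonzero polynomial vanishes on it. Both sides of (8.4) are rational, so (8.4) holds on all of $\mathcal U$.

**Step 3: solution of the equation.** First let $\theta=0$. For nonzero $\alpha\in\mathcal H_A^0$ and $\gamma\in\mathcal H_C^0$, equation (8.4) reads

$$\operatorname{tr}\big(W\,(\nabla c_\alpha(x)\otimes\gamma)\big)=\operatorname{tr}\big(W\,(\alpha\otimes\nabla c'_\gamma(x'))\big).$$

Any $x\in\Omega_P$ and $x'\in\Omega_Q$ with the same $B$-marginal are the marginals of some $W\in\mathcal U$. Adding an element of $\mathcal H^0_A\otimes\mathcal H_B\otimes\mathcal H^0_C$ to $W$ changes neither of them. Therefore

$$(\nabla c_\alpha(x))^0\otimes\gamma=\alpha\otimes(\nabla c'_\gamma(x'))^0,$$

where the superscript denotes projection onto $\mathcal H^0_A\otimes\mathcal H_B$ on the left and onto $\mathcal H_B\otimes\mathcal H^0_C$ on the right.

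Fix $\gamma$ and take $x'=z\otimes1/d_C$. We get $(\nabla c_\alpha(x))^0=\alpha\otimes w(z)$, where $w(z)\in\mathcal H_B$ depends only on $z$. Integrating along the convex fibres of $x\mapsto z$ gives

$$c_\alpha(x)=\operatorname{tr}\big(x\,(\alpha\otimes w(z))\big)+k_\alpha(z)$$

for some function $k_\alpha$.

Since $\mu$ is $G_B$-invariant and $\alpha$ commutes with $G_B$, the function $c_\alpha$ is $G_B$-invariant. Evaluating it at $x=1\otimes z/d_A$ shows that $k_\alpha$ is constant. Invariance then gives $g^*w(g\cdot z)g=w(z)$ for all $g\in G_B$. Hence $w(z)=\lambda z^{-1}$ for a real number $\lambda$.

Replacing $\nu_0$ by $\nu_\theta$ adds to $c_\alpha$ the term

$$\theta X_\alpha\log\det z=2\theta\operatorname{tr}\big(x\,(\alpha\otimes z^{-1})\big).$$

From now on take $\theta=-\lambda/2$. Then $c_\alpha$ is constant for every $\alpha\in\mathcal H^0_A$.

For any $\eta\in M_Q$, equation (8.4) now gives

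$$\operatorname{tr}\big(W\,(\alpha\otimes\nabla c'_\eta(x'))\big)=0,\qquad W\in\mathcal U.$$

Adding to $W$ a small element of $\alpha\otimes\mathcal H_Q$ does not change $x'$, so $\nabla c'_\eta=0$. Thus every $c'_\eta$ is constant.

In particular, (8.4) gives $X_\gamma c_\xi=0$ for all $\gamma\in\mathcal H^0_C$ and $\xi\in M_P$. The same argument, with $A$ and $C$ exchanged, shows that every $c_\xi$ is constant.

Hence $p(e^\xi\cdot x)/p(x)$ does not depend on $x$, and likewise for $p'$. Both marginals of $\nu_\theta$ are therefore relatively invariant. By Section 2.2, $\nu_\theta$ is relatively invariant under $G_P$ and under $G_Q$. ∎
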